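\documentclass[12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\overline{\mathbb Q}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Periodic points of unbounded height]
{A short proof of the Matsuzawa--Sano theorem on periodic points of unbounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa and Sano disproved a conjecture of Silverman by exhibiting an automorphism of $\A^3$ whose periodic points are isolated and have unbounded height.
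We give a short elementary proof of their theorem, including their lower bound for the height and the Zariski density.
It rests on one congruence for a characteristic polynomial, and it also yields a counterexample of degree two.
We also give a direct proof of their height bound for cohomologically hyperbolic maps, following an argument of Wang.
\end{abstract}

\subjclass[2020]{Primary 37P15; Secondary 37P55}
\keywords{Arithmetic dynamics, Periodic points, Height, H\'enon maps}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Northcott, the preperiodic points of an endomorphism of $\PP^N_{\QQ}$ of degree at least two have bounded height.
A polynomial automorphism of $\A^N$ usually has indeterminacy points at infinity, so Northcott's argument does not apply to it.
Silverman predicted that the following part of the conclusion survives.

\begin{conjecture}[{\cite[Conjecture 7.21]{Sil07}}]\label{conj}
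For an automorphism $f$ of $\A^N_{\QQ}$ of degree at least two, the height is bounded on the set of isolated periodic points.
\end{conjecture}

A periodic point is called isolated if it is a Zariski isolated point of each set $\Per_n(f)=\{P\in\A^N(\QQ)\mid f^n(P)=P\}$ that contains it.
Denis \cite{Den95} proved the conjecture for $N=2$, and Marcello \cite{Mar00,Mar03} proved it for regular and for triangular automorphisms.
Matsuzawa and Sano recently showed that it fails for $N=3$.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.3]{MS26}}]\label{thm:intro}
For the automorphism
\[
f(x,y,z)=(y,\ x+y-y^3,\ 2z-y)
\]
of $\A^3_{\Q}$, every set $\Per_n(f)$ is finite, and the height is unbounded on $\bigcup_{n\geq1}\Per_n(f)$.
\end{theorem}

They prove more precisely that the height tends to infinity along a Zariski dense sequence of periodic points.
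Theorem \ref{thm:main} contains this statement, with the same lower bound for the height.

The idea is as follows.
The last coordinate of an $n$-periodic point is $\zeta/(2^n-1)$, where $\zeta$ is a weighted sum of the $y$-coordinates along the orbit.
For $n=2\cdot3^r$ the denominator is divisible by $3^{r+1}$, so it is enough to show that $\zeta$ is often a $3$-adic unit and to average over Galois conjugates.
This plan, and the use of the additivity of cubing modulo $3$, come from \cite{MS26}.

Most of the work in \cite{MS26} goes into showing that $\zeta$ is often a unit.
The authors prove that the scheme of periodic points of the underlying H\'enon map is \'etale over $3$, lift its points from characteristic $3$, determine the residue fields of the number field they generate, and identify the reduction of $\zeta$ with a trace \cite[2.5--2.9]{MS26}.
We need none of these steps.
We view $\zeta$ as an integer matrix acting on the coordinate ring of the periodic points.
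A telescoping sum gives $\zeta^3\equiv\zeta \pmod 3$, and a count of monomials then gives
\[
\det(T-\zeta)\equiv(T^3-T)^{3^{n-1}}\pmod 3
\]
for every even $n$.
Hence two thirds of the eigenvalues are $3$-adic units.

The study of periodic points through this ring goes back to Bousch \cite{Bou}, who treated quadratic H\'enon maps.
Monomial bases and eigenvalues of multiplication operators are standard tools for polynomial systems; see \cite[Chapter 2]{CLO05}.

For the Zariski density, \cite{MS26} uses the height bound for periodic points of H\'enon maps and a comparison of heights under quasi-finite morphisms.
We instead differentiate the equation of a hypothetical invariant surface.
This shows that \emph{every} infinite union of periodic orbits is dense.

The map in Theorem \ref{thm:intro} has dynamical degrees $d_1(f)=d_2(f)=3$, so it fails the following condition.

\begin{definition}[{cf.\ \cite[Definition 2.1]{Wa22}}]
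A dominant rational self-map $f$ of a projective variety $X$ is \emph{cohomologically hyperbolic} if there is $p\in\{1,\dots,\dim X\}$ such that $d_p(f)>d_i(f)$ for all $i\in\{0,\dots,\dim X\}\setminus\{p\}$.
\end{definition}

Under this condition, Matsuzawa and Sano obtained a positive result, extending theorems of Wang \cite{Wa22} and Matsuzawa--Wang \cite{MW24}.

\begin{theorem}[{\cite[Theorem 1.8]{MS26}}]\label{thm:hyp}
If $X$ is a projective variety over $\QQ$ and $f\colon X\dashrightarrow X$ is cohomologically hyperbolic, then for some non-empty Zariski open $U\subset X$, the union of the periodic orbits contained in $U(\QQ)$ has bounded height.
\end{theorem}

Their proof quotes a bigness theorem from \cite{Xie24,MW24} and then solves two recursive inequalities.
As a complement to our main argument, we point out that Wang's computation for birational maps \cite[Lemma 4.1]{Wa22} does not need the inverse map, and that one can conclude by looking at the highest point of an orbit.
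Only these two observations are ours.

\medskip
\noindent{\bf Future questions.}
The heights that we produce for the map in Theorem \ref{thm:intro} are bounded below only by a multiple of the logarithm of the period, because we use a single prime factor of $2^n-1$.

\begin{question}
For this map, does $\max\{h(P)\mid P\in\Per_n(f)\}$ grow linearly in $n$?
\end{question}

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:main} proves Theorem \ref{thm:intro} and its refinements, and ends with a quadratic counterexample to Conjecture \ref{conj}.
Section \ref{sec:hyp} proves Theorem \ref{thm:hyp}.
The two sections are independent, and neither relies on a result of \cite{MS26}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item We write $h$ for the absolute logarithmic Weil height on $\A^3(\QQ)\subset\PP^3(\QQ)$, and $\log^+t=\log\max\{1,t\}$.
\item We fix an absolute value $|\ |_3$ on $\QQ$ extending the $3$-adic one, with $|3|_3=1/3$.
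For $\alpha$ in a number field $K$, put
\[
h_3(\alpha)=\frac1{[K:\Q]}\sum_{\sigma\colon K\hookrightarrow\QQ}\log^+|\sigma(\alpha)|_3 .
\]
This is the mean of $\log^+|\ |_3$ over the conjugates of $\alpha$.
It is the contribution of the places over $3$ to the height of $\alpha$, so $h(x,y,z)\geq h_3(z)$.
\item Let $X$ be a projective variety of dimension $N$ with a very ample divisor $L$.
For a dominant rational self-map $f$, put $\deg_i(f)=((f^*L)^i\cdot L^{N-i})$, computed on the graph of $f$.
The dynamical degrees are $d_i(f)=\lim_n\deg_i(f^n)^{1/n}$; see \cite{Da20}.
For an automorphism of $\A^3\subset\PP^3$, the definition gives $d_1(f)=\lim_n(\deg f^n)^{1/n}$ and $d_2(f)=d_1(f^{-1})$.
\item Orbits of a rational map are required to avoid its indeterminacy locus.
\end{itemize}

\section{Periodic points of large height in dimension three}\label{sec:main}

We prove the following precise form of Theorem \ref{thm:intro}, which contains \cite[Theorem 2.1]{MS26}.

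\begin{theorem}\label{thm:main}
Let $f(x,y,z)=(y,\ x+y-y^3,\ 2z-y)$.
\begin{enumerate}
\item The map $f$ is an automorphism of $\A^3_\Q$ with $d_1(f)=d_2(f)=3$.
\item For every $n\geq1$, the set $\Per_n(f)$ has at most $3^n$ elements.
\item For every $r\geq0$, there is an orbit $O_r\subset\Per_{2\cdot3^r}(f)$ such that
\[
h(P)\geq\tfrac23(r+1)\log3\quad\text{for all }P\in O_r.
\]
\item Every infinite set which is a union of periodic orbits is Zariski dense in $\A^3_{\QQ}$.
\end{enumerate}
In particular, all periodic points are isolated, and listing the points of $O_0,O_1,\dots$ in turn gives a Zariski dense sequence of periodic points whose heights tend to infinity.
\end{theorem}

We first describe the periodic points.
An orbit of $f$ has the form $f^i(P)=(y_{i-1},y_i,z_i)$, where
\begin{equation}\label{eq:rec}
y_i^3=y_{i-1}+y_i-y_{i+1},
\qquad
z_n=2^nz_0-\sum_{i=0}^{n-1}2^{n-1-i}y_i .
\end{equation}
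Fix $n\geq1$, take variables $Y_i$ indexed by $i\in\Z/n\Z$, and set
\begin{gather*}
F_i=Y_i^3-Y_{i-1}-Y_i+Y_{i+1},\qquad
A=\Z[Y_0,\dots,Y_{n-1}]/(F_0,\dots,F_{n-1}),\\
\zeta=\sum_{i=0}^{n-1}2^{n-1-i}Y_i\in A .
\end{gather*}
Ring homomorphisms $\varphi\colon A\to\QQ$ correspond to $n$-periodic solutions $(y_i)$ of the first equation in \eqref{eq:rec}.
Solving $z_n=z_0$, we get
\begin{equation}\label{eq:per}
\Per_n(f)=\Big\{\Big(\varphi(Y_{-1}),\ \varphi(Y_0),\ \frac{\varphi(\zeta)}{2^n-1}\Big)\ \Big|\ \varphi\colon A\to\QQ\Big\}.
\end{equation}

\begin{lemma}\label{lem:free}
The $\Z$-module $A$ is free of rank $3^n$.
In particular, the first two coordinates of a periodic point are algebraic integers.
\end{lemma}

\begin{proof}
For multi-indices $a\in\{0,1,2\}^n$ and $b\in\Z_{\geq0}^n$, we have
\[
Y^aF^b=Y^{a+3b}+(\text{terms of lower total degree}).
\]
Every multi-index is uniquely of the form $a+3b$, so the $Y^aF^b$ form a $\Z$-basis of the polynomial ring.
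Multiplication by $F_i$ raises $b_i$ by one, so the ideal $(F_0,\dots,F_{n-1})$ is the span of the basis elements with $b\neq0$.
Thus the $Y^a$ form a basis of $A$.
The last assertion follows from \eqref{eq:per}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)(2)]
The inverse of $f$ is $(y-x+x^3,\ x,\ (x+z)/2)$, so $\deg f^{\pm n}\leq3^n$.
Regard the $y_i$ as polynomials in $(y_{-1},y_0)=(x,y)$.
Induction using \eqref{eq:rec} gives $\deg y_n=\deg y_{-n-1}=3^n$ for $n\geq0$.
Hence $\deg f^{\pm n}=3^n$, which proves (1).
By Lemma \ref{lem:free}, there are at most $3^n$ homomorphisms $A\to\QQ$, so (2) follows from \eqref{eq:per}.
\end{proof}

Let $\chi(T)\in\Z[T]$ be the characteristic polynomial of multiplication by $\zeta$ on $A$.
The next lemma is the key step.

\begin{lemma}\label{lem:key}
If $n$ is even, then $\chi(T)\equiv(T^3-T)^{3^{n-1}}\pmod3$.
\end{lemma}

\begin{proof}
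As $n$ is even, the sign $(-1)^i$ is well defined for $i\in\Z/n\Z$.
In $B=A/3A$ we have $\zeta=-\sum_i(-1)^iY_i$, and cubing is additive. Therefore
\[
\zeta^3-\zeta=-\sum_{i\in\Z/n\Z}(-1)^i(Y_i^3-Y_i)=\sum_{i\in\Z/n\Z}(-1)^i(Y_{i+1}-Y_{i-1})=0 .
\]
So multiplication by $\zeta$ on $B$ is diagonalizable over $\F_3$, and the multiplicity of $c\in\F_3$ as an eigenvalue is the dimension of $B/(\zeta-c)$.

In this quotient, the relation $\zeta=c$ expresses $Y_{n-1}$, and hence every $Y_i^3$, as a polynomial of degree at most one in $Y_0,\dots,Y_{n-2}$.
By induction on the degree, the quotient is spanned by the $3^{n-1}$ monomials in $Y_0,\dots,Y_{n-2}$ with all exponents at most $2$.
The three multiplicities are thus at most $3^{n-1}$.
Their sum is $3^n$, so each equals $3^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $n=2\cdot3^r$ and $q=2^n-1$.
Cubing the congruence $4\equiv1\pmod3$ a total of $r$ times shows that $3^{r+1}\mid q$.

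If $t$ is a root of $\chi$, then $\zeta-t$ is not a unit of the finite-dimensional algebra $A\otimes\QQ$.
It lies in a maximal ideal, so $t=\varphi(\zeta)$ for some $\varphi\colon A\to\QQ$.
By \eqref{eq:per}, $t/q$ is the last coordinate of a point of $\Per_n(f)$.

The roots of $\chi$ are algebraic integers.
By Lemma \ref{lem:key}, two thirds of them, counted with multiplicity, reduce to $\pm1$ in the residue field of $|\ |_3$.
These roots satisfy
\begin{equation}\label{eq:large}
|t/q|_3\geq3^{r+1}.
\end{equation}
So the mean of $\log^+|t/q|_3$ over the roots of $\chi$ is at least $\frac23(r+1)\log3$.
The same must hold for some irreducible factor of $\chi$ over $\Q$.
A root of that factor gives a point $(y_{-1},y_0,z_0)\in\Per_n(f)$ with
\[
h_3(z_0)\geq\tfrac23(r+1)\log3 .
\]
Let $O_r$ be its orbit.
Since $z_{i+1}=2z_i-y_i$ and $y_i$ is an algebraic integer, the ultrametric inequality gives $h_3(z_{i+1})=h_3(z_i)$.
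Hence $h\geq h_3(z_0)$ on $O_r$.
\end{proof}

Theorem \ref{thm:intro} is now proved.
For the density, we use the projection $\pr(x,y,z)=(x,y)$ and the H\'enon map $g(x,y)=(y,x+y-y^3)$, which satisfy $\pr\circ f=g\circ\pr$.
The next lemma is a special case of \cite[Proposition 4.2]{BS91}.
We include a proof, which applies the maximum argument of \cite[Lemma 2.3]{MS26} to pole orders.

\begin{lemma}\label{lem:curve}
No curve $C\subset\A^2_{\QQ}$, irreducible or not, satisfies $g(C)=C$.
\end{lemma}

\begin{proof}
Otherwise $g$ induces an automorphism of the disjoint union of the smooth projective models of the components of $C$.
The functions $y$, $y\circ g$ and $y\circ g^{-1}=x$ then have the same maximal pole order $M\geq0$.
The identity $y^3=x+y-y\circ g$ gives $3M\leq M$.
So $x$ and $y$ have no poles and are constant on each component, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
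Let $S$ be such a set and $Z$ its Zariski closure, so that $f(Z)=Z$.
By \eqref{eq:rec}, applied with a common period $n$, two periodic points with the same projection coincide.
Thus $\pr(S)$ is infinite and $g$-invariant.
If it were not dense in $\A^2_{\QQ}$, the one-dimensional part of its closure would contradict Lemma \ref{lem:curve}.
Hence $\dim Z\geq2$.

Suppose that $\dim Z=2$, and let
\[
G=c(x,y)z^k+(\text{terms of lower degree in }z),\qquad c\neq0,
\]
be a square-free equation of the two-dimensional part of $Z$.
Then $G\circ f=\lambda G$ for some $\lambda\in\QQ^\times$.
The coefficients of $z^k$ give $2^k\,c\circ g=\lambda c$, so $c$ is constant by Lemma \ref{lem:curve}.
It follows that $\lambda=2^k$ and $k\geq1$.
Differentiating $G\circ f=2^kG$ with respect to $z$ a total of $k-1$ times, we find that the polynomial
\[
w=\frac1{k!\,c}\,\frac{\partial^{k-1}G}{\partial z^{k-1}}=z-u(x,y)
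\]
satisfies $w\circ f=2w$.
For $P\in\Per_n(f)$ we get $w(P)=2^nw(P)$, so $w(P)=0$.
Thus $z=u(x,y)$ at every periodic point of $f$.
As $x$ and $y$ are algebraic integers there, $|z|_3$ is bounded on the periodic points.
This contradicts \eqref{eq:large} for large $r$.
\end{proof}

\begin{remark}
Exchanging the roles of $2$ and $3$ gives a counterexample of the least degree allowed in Conjecture \ref{conj}, namely
\[
(x,y,z)\mapsto(y,\ x+y-y^2,\ 3z-y).
\]
Take $F_i=Y_i^2-Y_{i-1}-Y_i+Y_{i+1}$ and $\zeta=\sum_{i=0}^{n-1}3^{n-1-i}Y_i$, so that \eqref{eq:per} holds with denominator $3^n-1$.
The proof of Lemma \ref{lem:free} shows that $A$ is free of rank $2^n$, so there are at most $2^n$ points of period dividing $n$.
Modulo $2$ we have $\zeta=\sum_iY_i$ and $\zeta^2-\zeta=\sum_i(Y_{i-1}-Y_{i+1})=0$.
The count of monomials in Lemma \ref{lem:key} then gives $\chi\equiv(T^2-T)^{2^{n-1}}\pmod2$.
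For $n=2^r$ we have $2^{r+1}\mid3^n-1$, and averaging over the roots of $\chi$ yields a periodic point of height at least $\frac12(r+1)\log2$.
\end{remark}

\section{A height bound for cohomologically hyperbolic maps}\label{sec:hyp}

We now prove Theorem \ref{thm:hyp}.
We use Siu's criterion \cite[Theorem 2.2.15]{Laz04}: if $D$ and $E$ are nef $\Q$-divisors on a projective variety of dimension $k\geq1$ and $(D^k)>k\,(D^{k-1}\cdot E)$, then $D-E$ is big.

Let $f\colon X\dashrightarrow X$ be as in the theorem, let $N=\dim X$, and let $L$ be a very ample divisor on $X$.
For $m\geq1$, choose a birational morphism $\pi_0\colon\widetilde X\to X$ from a smooth projective variety such that $\pi_1=f^m\circ\pi_0$ and $\pi_2=f^{2m}\circ\pi_0$ are morphisms.
The divisors $L_j=\pi_j^*L$ are big and base point free.

\begin{lemma}\label{lem:big}
The divisor $L_0+L_2-3L_1$ is big if $m$ is large.
\end{lemma}

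\begin{proof}
We follow \cite[Lemma 4.1]{Wa22}.
For $i,j\geq0$ with $i+j\leq N$, put
\[
t(i,j)=(L_2^i\cdot L_0^j\cdot L_1^{N-i-j})>0.
\]
We first recall the proof of the inequality
\begin{equation}\label{eq:dang}
t(i,j)\leq N^i\,\frac{t(i,0)\,t(0,j)}{t(0,0)}
\end{equation}
from \cite{Da20}.
Let $i\geq1$.
By Bertini's theorem, $i-1$ general members of $|L_2|$ cut out a variety of dimension $N-i+1$.
By Siu's criterion, $sL_1-L_2$ is big on it for every rational $s>N\,t(i,0)/t(i-1,0)$.
Intersecting with $L_0^j\cdot L_1^{N-i-j}$ gives $t(i,j)\leq s\,t(i-1,j)$.
Hence $t(i,j)/t(i,0)\leq N\,t(i-1,j)/t(i-1,0)$, and \eqref{eq:dang} follows by induction on $i$.

By the projection formula, $t(i,0)=\deg(\pi_1)\deg_i(f^m)$ and $t(0,j)=\deg_{N-j}(f^m)$.
The factor $\deg(\pi_1)$ cancels in \eqref{eq:dang}, which is why $f$ need not be birational.
Since $\deg_0(f^m)=(L^N)\geq1$, the binomial theorem gives
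\[
((L_0+L_2)^{N-1}\cdot L_1)\leq(N+1)^{N-1}\max_{0\leq i<N}\deg_i(f^m)\deg_{i+1}(f^m).
\]
On the other hand, $((L_0+L_2)^N)\geq\deg_p(f^{2m})$, where $d_p(f)$ is the largest dynamical degree.
By hypothesis $d_p(f)^2>d_i(f)d_{i+1}(f)$ for all $0\leq i<N$.
So for large $m$, Siu's criterion applies to $D=L_0+L_2$ and $E=3L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Fix $m$ as in Lemma \ref{lem:big}, and a Weil height $h_L$ for $L$.
A positive multiple of $L_0+L_2-3L_1$ is linearly equivalent to an effective divisor, and the height of an effective divisor is bounded below outside its support.
Hence there are a constant $C$ and a non-empty open set $U\subset X$, over which $\pi_0$ is an isomorphism, such that
\[
3h_L(f^m(Q))\leq h_L(Q)+h_L(f^{2m}(Q))+C\qquad\text{for all }Q\in U(\QQ).
\]
Let $O\subset U(\QQ)$ be a periodic orbit, and let $H$ be the maximum of $h_L$ on $O$.
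Since $f^m$ permutes $O$, there is $Q\in O$ with $h_L(f^m(Q))=H$.
Then $3H\leq2H+C$, that is, $H\leq C$.
\end{proof}

\end{document}
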